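\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\makeatletter
\def\section{\@startsection {section}{1}{\z@}{-3.5ex plus -1ex minus
 -.2ex}{2.3ex plus .2ex}{\large\scshape}}
\makeatother

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\del}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\EBY}{E_{BY}}
\newcommand{\Veff}{V_{\text{eff}}}

\begin{document}

\begin{center}
{\Large\scshape Brown-York Energy and Geodesics\\[1mm] beyond Spherical Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

We relate the Brown-York (BY) quasilocal energy to geodesic motion in static
space-times without spherical symmetry. The place of round spheres is taken by
the surfaces on which geodesics of a given energy $E$ per unit rest mass come to
rest, and we assume that these have positive Gauss curvature. We derive a sharp
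inequality for their BY energy, of which the Blau-Rollier formula $\EBY=r(1-E)$
for Schwarzschild-like metrics is an equality case. It implies that in vacuum,
and for a class of matter sources, a repulsive effective potential forces the BY
energy to be negative, whatever the shape of the surface. For Weyl vacuum
metrics of mass $M$ we prove that
$M(1+\frac12\log E)\le E\,\EBY\le M$. Negative BY energy and repulsion are
therefore equivalent for $E\ge\e^{-2}$, and we show that this threshold is
optimal. We also show by an exact solution that repulsion does not imply
negative BY energy in general electrovacuum space-times.

\section{Introduction}

General relativity assigns energy to closed two-surfaces rather than to points,
and it does so in many inequivalent ways \cite{szab}. One way to learn what a
given quasilocal energy measures is to ask what its sign means. For the
Brown-York (BY) energy \cite{by} there is a fundamental result in one direction.
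By the theorem of Shi and Tam \cite{st}, it is non-negative on a surface of
positive Gauss and mean curvature that bounds a regular time-symmetric region of
non-negative energy density. Negative values do occur around singularities,
however, and one would like to know how an observer outside would notice them.

For round spheres the answer is known. Lundgren, Schmekel and York \cite{lsy}
found that the BY energy of the Reissner-Nordstr\o m metric changes sign at the
radius where a neutral particle falling from rest at infinity turns around. Blau
and Rollier \cite{br} explained this by showing that, for every
Schwarzschild-like metric, the BY energy at a turning point of a radial geodesic
of energy $E$ is $r(1-E)$. For these metrics the BY energy is thus negative if
and only if the effective potential is repulsive. They also identified the
Misner-Sharp energy with $-r$ times this potential.

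Here we ask what remains of this connection without spherical symmetry. There is
then no radial coordinate, but geodesics of energy $E$ still come to rest on a
well-defined surface, a level set of the lapse. For the Hawking energy of such a
turning surface much is already known. The Willmore inequality of Borghini and
Fogagnolo \cite{bf}, which rests on the null energy condition, bounds it from
above by $\frac r2(1-E^2)$, with $r$ the area radius. The BY energy is harder to
control, because its reference term depends non-locally on the metric of the
surface.

Three kinds of upper bound on the BY energy are close to what we need. Chen,
Wang and Yau \cite{cwy} used the Minkowski integral formula to bound it, for
convex surfaces, by integrals of components of the ambient curvature. These
integrals have no evident sign, even in vacuum. Lu and Miao \cite{lm}, and then
Chen \cite{chen}, proved quasilocal Penrose inequalities with a static reference
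space. Applied to a flat interior, these bound a lapse-weighted BY energy by the
mass of the reference. They require a suitable foliation of the whole exterior,
which in \cite{lm} must lie in an attractive field. Harvie and Wang \cite{hw}
proved that $\int H\ge8\pi rE$ for outer-minimising equipotential boundaries in
static vacuum exteriors of positive mass. The resulting bound on the BY energy
is sharp for round spheres, but for any other fixed shape it stays positive as
$E\to1$. To our knowledge, the relation between the sign of the BY energy and
repulsion has not been established for non-spherical surfaces in either
direction.

We first treat arbitrary static metrics. Our method is the integral formula that
goes back to Herglotz \cite{herg} and is used in \cite{cwy}. The new point is to
apply it to the second fundamental form shifted by the acceleration of the
geodesics, which eliminates the uncontrolled curvature terms. This gives a sharp
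inequality that contains the formula of \cite{br} as an equality case. It shows
that repulsion implies negative BY energy for a turning surface of any shape
with positive Gauss curvature, provided that the matter exerts neither tension
nor shear across it and obeys the strong energy condition outside.

We then turn to the converse, for the static axisymmetric vacuum metrics of
Weyl. Here we obtain an exact formula with a non-negative remainder, and from it
an optimal lower bound on the BY energy. The equivalence of \cite{br} turns out
to hold for all such metrics as long as $E\ge\e^{-2}$, and to have
counterexamples at every smaller value of $E$. A charged Curzon solution shows
that the exclusion of tension is also needed.

The link between BY energy and geodesics is therefore not an artefact of
spherical symmetry, but it has definite limits, set by large redshift and by
tension. One question that we do not settle is whether the lower bound holds
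without axial symmetry.

\section{Brown-York Energy and Turning Surfaces in Static Space-Times}

We begin by fixing notation. We set $G_N=1$ and consider a smooth static metric
\be
ds^2=-N^2dt^2+g\;,\qquad N>0\;.
\ee
With $u=N^{-1}\del_t$, the Einstein equations and the static form of the metric
give
\be
\begin{aligned}
8\pi T_{ij}&=R_{ij}-\tfrac12Rg_{ij}
 -N^{-1}\left(\nabla_i\nabla_jN-g_{ij}\Delta N\right)\;,\\
\Delta N&=N\,\mathrm{Ric}^{(4)}(u,u)\;,
\end{aligned}
\label{ein}
\ee
where $R_{ij}$, $\nabla$ and $\Delta$ refer to $g$. A timelike geodesic with
energy $E=N^2\dot t$ per unit rest mass obeys
\be
\tfrac12N^2|\dot x|_g^2+\Veff=\tfrac12(E^2-1)\;,\qquad
\Veff=\tfrac12(N^2-1)\;,
\ee
so it is at rest precisely where $N=E$.

By a \textit{turning surface} of energy $E$ we mean a smooth embedded two-sphere
$\Sigma$ in a slice $t=\text{const.}$ on which $N=E$. We denote its metric by
$\sigma$, its covariant derivative by $D$, its outward unit normal by $\nu$, its
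second fundamental form by $A=\nabla\nu$, and its mean curvature by $H=\tr A$.
\textit{We assume throughout that its Gauss curvature $K$ is positive.} No sign
is imposed on $A$. When $N\to1$ at infinity we follow \cite{br} and call the
effective potential \textit{repulsive} on $\Sigma$ if $\Veff>0$ there, i.e.\ if
$E>1$.

A particle released from rest on $\Sigma$ has the initial acceleration
$\ddot x=-\kappa\nu$, where $\kappa=\del_\nu\log N$. The Komar mass of $\Sigma$
is the flux of this acceleration, redshifted to infinity,
\be
M_\Sigma=\frac1{4\pi}\int_\Sigma\del_\nu N=\frac E{4\pi}\int_\Sigma\kappa\;.
\ee

Since $K>0$, there is an isometric embedding $X:\Sigma\to\mathbb R^3$ as a
convex surface, unique up to a Euclidean isometry \cite{nir,hopf}. Let $\nu_0$,
$A_0>0$ and $H_0$ be its outward normal, second fundamental form and mean
curvature, so that $\det A_0=K$. The BY energy with respect to the static
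observers is
\be
\EBY=\frac1{8\pi}\int_\Sigma(H_0-H)=\bar r-\frac1{8\pi}\int_\Sigma H\;,
\qquad \bar r:=\frac1{8\pi}\int_\Sigma H_0\;.
\label{eby}
\ee
For example, a round sphere in a Schwarzschild-like metric
$-f^2dt^2+f^{-2}dr^2+r^2d\Omega^2$ has $\bar r=r$, $H=2f/r$ and $E=f(r)$. This
gives the relation of \cite{br},
\be
\EBY=r(1-E)\;.
\label{br}
\ee

\section{Brown-York and geodesic energy for general static metrics}

Let $P=T(\nu,\nu)$ be the normal pressure on a turning surface, and let
$\tau_a=T(\nu,e_a)$ be the shear stress across it, with $e_a$ tangent to
$\Sigma$. Because $N$ is constant on $\Sigma$,
\be
\Delta N-\nabla^2N(\nu,\nu)=N\kappa H\;,\qquad
\nabla^2N(\nu,e_a)=ND_a\kappa\;.
\ee
The Gauss and Codazzi equations are $R_{\nu\nu}-\frac12R=\det A-K$ and
$R_{\nu a}=D^bA_{ab}-D_aH$. Hence \eqref{ein} gives
\be
8\pi P=\det A+\kappa H-K\;,\qquad
8\pi\tau_a=D^bA_{ab}-D_a(H+\kappa)\;.
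\ee
Both equations simplify in terms of
\be
B:=A+\kappa\sigma\;,\qquad B^*:=(\tr B)\sigma-B\;.
\ee
Up to normalisation, $B^*$ is the spatial part of the unsubtracted stress tensor
of \cite{by}. They become
\be
\det B=\Psi:=K+\kappa^2+8\pi P\;,\qquad D^bB^*_{ab}=-8\pi\tau_a\;.
\label{gc}
\ee
The right-hand sides involve only the intrinsic geometry, the acceleration and
the stress.

Now choose the origin of $\mathbb R^3$ inside $X(\Sigma)$, so that
$h=X\cdot\nu_0$ is positive, and put $\xi_a=\frac12D_a|X|^2$. Then
$D_a\xi_b=\sigma_{ab}-h(A_0)_{ab}$. Integrating $D^a(B^*_{ab}\xi^b)$ over
$\Sigma$, and using $\tr B^*=\tr B$, we find
\be
\int_\Sigma\tr B=\int_\Sigma h\,B^*\!\cdot A_0+8\pi\int_\Sigma\tau(\xi)\;.
\ee
The same computation with $A_0$ in place of $B$ gives Minkowski's formula
$\int hK=4\pi\bar r$. Since $H=\tr B-2\kappa$, we arrive at
\be
\EBY=\frac{M_\Sigma}E+\bar r-\int_\Sigma\tau(\xi)
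 -\frac1{8\pi}\int_\Sigma h\,B^*\!\cdot A_0\;.
\label{id}
\ee
This is the identity of \cite[\S4]{cwy}, rewritten for a turning surface in
terms of $B$.

Suppose that $\Psi>0$, as is automatic in vacuum. Then $B$ is definite, with the
same sign $\epsilon=\pm1$ on all of $\Sigma$. In an orthonormal frame in which
$A_0=\mathrm{diag}(k_1,k_2)$,
\be
\epsilon B^*\!\cdot A_0=k_1|B_{22}|+k_2|B_{11}|
\ge2\sqrt{KB_{11}B_{22}}\ge2\sqrt{K\Psi}\;,
\ee
with equality if and only if $B$ is proportional to $A_0$. Thus, in any static
space-time and for any matter, a turning surface with $\Psi>0$ satisfies
\be
\epsilon\left(\frac{M_\Sigma}E+\bar r-\int_\Sigma\tau(\xi)-\EBY\right)
\ge\frac1{4\pi}\int_\Sigma h\sqrt{K\Psi}\;.
\label{main}
\ee
Equations \eqref{gc} and \eqref{main} have the following consequences.

\begin{enumerate}

\item Suppose that $B_1$ and $B_2$ solve \eqref{gc} with the same $\sigma$,
$\Psi>0$, $\tau$ and $\epsilon$. We compare them by the index argument of
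Cohn-Vossen \cite{hopf}. The tensor $G=\epsilon(B_1+B_2)$ is a Riemannian
metric on $\Sigma$. The difference $Z=B_1-B_2$ is trace-free with respect to
$G$, since
\[
G^*\!\cdot Z=2\epsilon(\det B_1-\det B_2)=0\;.
\]
In a complex isothermal coordinate $\zeta$ for $G$ we therefore have
$Z=\varphi\,d\zeta^2+\bar\varphi\,d\bar\zeta^2$. In two dimensions
$D^bZ^*_{ab}=0$ is equivalent to $D_aZ_{bc}=D_bZ_{ac}$, and this reads
$\del_{\bar\zeta}\varphi=c_1\varphi+c_2\bar\varphi$, where $c_1$ and $c_2$ are
smooth combinations of Christoffel symbols.

By the similarity principle \cite{vek}, a solution of such an equation either
vanishes identically or has only isolated zeros, each of positive winding
number. For a quadratic differential on the sphere the winding numbers add up
to $-4$. Hence $Z=0$, and we conclude:

\textit{On a turning surface with $\Psi>0$, the second fundamental form, and
hence the BY energy, is determined by the intrinsic metric, the acceleration
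$\kappa$ of particles released from rest, the stress $T(\nu,\cdot)$ and the sign
$\epsilon$.}

Geodesic test particles thus continue to probe the BY energy in the absence of
symmetry.

\item Next let $\tau=0$ and put $\lambda=\min_\Sigma\sqrt{\Psi/K}$. By
Minkowski's formula the right-hand side of \eqref{main} is at least
$\lambda\bar r$, with equality only if $\Psi/K$ is constant. If $\Psi/K$ is
constant, then $\epsilon\lambda A_0$ solves \eqref{gc}, so
$B=\epsilon\lambda A_0$ by item 1 and \eqref{main} is an equality. Therefore:

\textit{A turning surface with $\tau=0$ and $\Psi>0$ satisfies}
\be
\epsilon\,\EBY\le
\epsilon\left(\frac{M_\Sigma}E+\bar r\right)-\lambda\bar r\;,
\label{sharp}
\ee
\textit{with equality if and only if $(\kappa^2+8\pi P)/K$ is constant on
$\Sigma$.}

Round spheres in static spherically symmetric metrics are equality cases
whenever $\Psi\ne0$. In a Schwarzschild-like metric $B=(f/r+f')\sigma$, so that
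$\epsilon\lambda=f+rf'$, while $M_\Sigma/E=r^2f'$. Then \eqref{sharp} becomes
$\EBY=r(1-f)$, which is \eqref{br}.

There are also equality cases with no symmetry. In a Majumdar-Papapetrou metric,
$N=1/V$ and $g=V^2d\vec x^{\,2}$ with $V$ harmonic. On a convex level set of $V$
one has $A=A_0-\kappa\sigma$, so $B=A_0$ and $\EBY=M_\Sigma/E$. If $V$ is
harmonic everywhere outside and tends to $1$, this equals $c(1-E)$, where $c$ is
the Newtonian capacity of $X(\Sigma)$. For these metrics \eqref{br} holds for
every convex shape, with the capacity in place of the radius.

\item Now suppose that $\tau=0$ and $P\ge0$ on $\Sigma$. This covers vacuum and
perfect fluids of non-negative pressure. Then $\Psi\ge K+\kappa^2>0$. If
$\epsilon=-1$, then
\[
H=\tr B-2\kappa\le-2\sqrt{K+\kappa^2}+2|\kappa|<0
\]
on all of $\Sigma$. So if $H\ge0$ at a single point, we have $\epsilon=+1$, and
\eqref{main} gives
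\be
\frac{M_\Sigma}E-\EBY\ge
\frac1{4\pi}\int_\Sigma h\left(\sqrt{K\Psi}-K\right)\ge0\;.
\label{komar}
\ee
The last inequality is strict unless $\kappa=P=0$. In particular the BY energy
is negative whenever particles released from $\Sigma$ accelerate outwards on
average. This conclusion uses the field equations only on $\Sigma$.

To bring in the effective potential, let $\Sigma$ be the whole boundary of a
connected exterior region consisting of a compact set and one asymptotically
flat end, with $N\to1$ at infinity. Assume that the strong energy condition
holds there.

The condition on $H$ is then automatic, by Penrose's focusing argument
\cite{he}. Indeed, the optical metric $g/N^2$ is complete on the exterior, so
there is a ray to infinity that minimises the optical distance from $\Sigma$. It
lifts to a null geodesic normal to $\Sigma$ without focal points. Its affine
length is infinite, because $N$ is bounded below. The strong energy condition
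implies the null one, so by the Raychaudhuri equation the initial expansion $H$
cannot be negative.

Let $w$ be the $g$-harmonic function with $w=1$ on $\Sigma$ and $w\to0$ at
infinity, and let $C=-\frac1{4\pi}\int_\Sigma\del_\nu w>0$ be the capacity of
$\Sigma$. By \eqref{ein} the function $N-1-(E-1)w$ is subharmonic. It vanishes
on $\Sigma$ and at infinity, so it is non-positive, and so is its normal
derivative on $\Sigma$. Integration gives $M_\Sigma\le C(1-E)$. Together with
\eqref{komar} this proves:

\textit{Let a turning surface with $\tau=0$ and $P\ge0$ bound an asymptotically
flat exterior that obeys the strong energy condition. Then}
\be
\EBY\le\frac{M_\Sigma}E\le\frac CE\,(1-E)\;.
\label{rep}
\ee
\textit{In particular, if the effective potential is repulsive on $\Sigma$, the
BY energy is negative.}

No symmetry is needed here, and nothing is assumed about the region inside
$\Sigma$. In a vacuum exterior $M_\Sigma=C(1-E)$ is the ADM mass.

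\end{enumerate}

\section{Brown-York and geodesic energy for Weyl metrics}

The converse of the last statement requires a lower bound on the BY energy. To
obtain one we restrict attention to metrics of Weyl form \cite{exact},
\be
ds^2=-\e^{2U}dt^2+\e^{-2U}\left[\e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right]\;.
\label{weyl}
\ee
Here $(\rho,\phi,z)$ are cylindrical coordinates on the closed exterior of a
smooth axisymmetric surface $S$ of spherical topology in an auxiliary Euclidean
space. We require that $\gamma=0$ on the axis, that $U\to0$ at infinity, and
that $U=\log E$ on $S$. Thus $S$ represents the turning surface $\Sigma$. From
now on $\nabla$ and $\Delta$ refer to the auxiliary flat metric.

Parametrise the meridian of $S$ by Euclidean arc length $l$, starting from the
lower pole. Write $(\rho',z')=(\cos\beta,\sin\beta)$, with $\beta$ continuous
and $\beta(0)=0$. The Euclidean outward normal is $n=(\sin\beta,-\cos\beta)$,
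and $\kappa=E\e^{-\gamma}\del_nU$. The shift by $\kappa$ cancels the
contribution of the factor $\e^{-2U}$ to $A$, so the eigenvalues of $B$ are
\be
E\e^{-\gamma}(\beta'+\del_n\gamma)\;,\qquad
E\e^{-\gamma}\,\frac{\sin\beta}\rho\;.
\label{eig}
\ee
The area element is $E^{-2}\e^\gamma\rho\,dl\,d\phi$. Since $\rho$ vanishes at
the poles, an integration by parts gives
\be
\frac E{8\pi}\int_\Sigma\tr B
=\frac14\int\left(\sin\beta-\beta\cos\beta+\rho\,\del_n\gamma\right)dl\;.
\label{trb}
\ee

For the reference term note that $E^2\sigma=\e^{2\gamma}dl^2+\rho^2d\phi^2$. The
condition $K>0$ makes $\rho$ a strictly concave function of proper length along
the meridian. Its derivative $\e^{-\gamma}\cos\beta$ therefore decreases from
$1$ to $-1$, and we can define $\vartheta\in[0,\pi]$ by
\be
\e^\gamma\cos\vartheta=\cos\beta\;.
\ee
The Euclidean embedding is the surface of revolution whose meridian has slope
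angle $\vartheta$. The computation leading to \eqref{trb} then gives
$E\bar r=\frac14\int(\e^\gamma\sin\vartheta-\vartheta\cos\beta)\,dl$, and hence
\be
E\,\EBY=M_\Sigma+\frac14\int\left[\e^\gamma\sin\vartheta-\sin\beta
+(\beta-\vartheta)\cos\beta-\rho\,\del_n\gamma\right]dl\;.
\label{axi}
\ee
No field equation has been used so far.

The vacuum equations are
\be
\Delta U=0\;,\qquad \gamma_\rho=\rho(U_\rho^2-U_z^2)\;,\qquad
\gamma_z=2\rho U_\rho U_z\;,
\label{vac}
\ee
and they imply $\gamma_{\rho\rho}+\gamma_{zz}=-|\nabla U|^2$. At large
$R=\sqrt{\rho^2+z^2}$ one has $U=-M/R+O(R^{-2})$, $\gamma=O(R^{-2})$ and
$\nabla\gamma=O(R^{-3})$, where $M=M_\Sigma=\frac1{4\pi}\int_S\del_nU$ is the
total mass. Integration over the exterior gives
\be
\int|\nabla U|^2\,d^3x=-4\pi M\log E\;.
\ee
Thus $M$ has the sign of $1-E$, and the metric is flat if $E=1$.

As in Brill's positive energy argument \cite{brill}, we apply Green's formula to
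$\rho$ and $\gamma$ in the meridian half-plane. The axis and infinity do not
contribute, and $\del_n\rho=\sin\beta$, so
\be
\int\left(\rho\,\del_n\gamma-\gamma\sin\beta\right)dl
=\iint\rho\,|\nabla U|^2\,d\rho\,dz=-2M\log E\;.
\ee
Inserting this in \eqref{axi}, we obtain the exact formula
\be
E\,\EBY=M\left(1+\tfrac12\log E\right)+\frac14\int W\,dl\;,
\label{exact}
\ee
where
\be
W=\e^\gamma\sin\vartheta-(1+\gamma)\sin\beta+(\beta-\vartheta)\cos\beta\;.
\ee

It remains to find the sign of $W$, and here the results of the previous section
enter. In vacuum $\det B>0$ by \eqref{gc}, so by \eqref{eig} $\sin\beta$ does
not vanish between the poles. It equals $1$ where $\rho$ is largest. Hence
$0<\beta<\pi$ between the poles, and $\epsilon=+1$. Put
\[
x=\cos\beta\;,\qquad y_0=\sin\beta>0\;,\qquad y_1=\e^\gamma\sin\vartheta>0\;,
\]
so that $x+iy_0=\e^{i\beta}$ and $x+iy_1=\e^{\gamma+i\vartheta}$. The real and
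imaginary parts of $\log(x+iy)$ give
\be
\int_{y_0}^{y_1}\frac{y\,dy}{x^2+y^2}=\gamma\;,\qquad
\int_{y_0}^{y_1}\frac{x\,dy}{x^2+y^2}=\vartheta-\beta\;,
\ee
and therefore
\be
W=\int_{y_0}^{y_1}\frac{y\,(y-y_0)}{x^2+y^2}\,dy\;\ge\;0\;,
\label{wpos}
\ee
with equality only where $\gamma=0$. We can now draw our conclusions.

\begin{enumerate}

\item Along $S$ the equations \eqref{vac} give
$d\gamma/dl=-\rho(\del_nU)^2\cos\beta$. If $E\ne1$, then $\del_nU\ne0$ by the
Hopf lemma. Thus neither $\kappa$ nor $W$ vanishes identically, and
\eqref{komar}, \eqref{exact} and \eqref{wpos} yield:

\textit{Every turning surface with $E\ne1$ that bounds a Weyl vacuum exterior of
mass $M$ satisfies}
\be
\frac ME\left(1+\tfrac12\log E\right)<\EBY<\frac ME\;.
\label{two}
\ee
\textit{For $E\ge\e^{-2}$ the BY energy is therefore negative, zero or positive
according as $\Veff$ is positive, zero or negative on $\Sigma$.}

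This is the equivalence of \cite{br}, now for a class of metrics that depends on
a free function, the meridian of $S$. Note also that \eqref{two} gives
$\EBY/M\to1$ as $E\to1$, uniformly in the shape.

\item To see how good the lower bound is, consider the Zipoy-Voorhees metrics
\cite{zv}. In spheroidal coordinates $\rho=L\sinh\eta\sin\theta$,
$z=-L\cosh\eta\cos\theta$ they are given by
\be
U=\delta\log\tanh\frac\eta2\;,\qquad
\e^{2\gamma}=\left(1+\frac{\sin^2\theta}{\sinh^2\eta}\right)^{-\delta^2}\;,
\qquad M=\delta L\;.
\ee
Fix $E\ne1$, and let $\delta$ have the sign of $1-E$, with $|\delta|<1$. The
turning surface is the spheroid on which $\log\coth(\eta/2)=|\log E|/|\delta|$.
Its metric is a constant multiple of
\[
\e^{2v}d\theta^2+\sin^2\theta\,d\phi^2\;,\qquad
\e^{2v}=\left(1+\frac{\sin^2\theta}{\sinh^2\eta}\right)^{1-\delta^2}\;.
\]
This metric has curvature $\e^{-2v}(1+v_\theta\cot\theta)$, which is positive
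because $v_\theta\cot\theta\ge0$. On the turning surface
\be
0\le-\gamma\le\delta^2\log\coth\eta\le|\delta\log E|\;.
\ee
Hence $y_1\le y_0$ and $(y_0-y_1)^2\le y_0^2-y_1^2=1-\e^{2\gamma}\le2|\gamma|$.
By \eqref{wpos},
\be
W\le(y_0-y_1)|\gamma|\le\sqrt2\,|\delta\log E|^{3/2}\;.
\ee
The Euclidean length of the meridian is at most $\pi L\cosh\eta$, and $\eta\to0$
as $\delta\to0$. Thus $|M|^{-1}\int W\,dl=O(|\delta|^{1/2})$, and \eqref{exact}
shows that
\be
\lim_{\delta\to0}\frac{E\,\EBY}M=1+\tfrac12\log E\;.
\ee
We have proved:

\textit{The lower bound in \eqref{two} is optimal for every $E\ne1$. For every
$0<E<\e^{-2}$ there are turning surfaces of negative BY energy in vacuum
exteriors that have positive mass and are everywhere attractive.}

\end{enumerate}

Finally we return to charged sources. An electric field normal to $\Sigma$ has
$\tau=0$ and satisfies all the usual energy conditions, but it has $P<0$. The
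Reissner-Nordstr\o m metric might suggest that the hypothesis $P\ge0$ in
\eqref{rep} is superfluous. The following example shows that it is not.

For a metric of the form \eqref{weyl} with electric potential $\Phi$, the
Einstein-Maxwell equations \cite{exact} are
$\Delta U=\e^{-2U}|\nabla\Phi|^2$ and $\nabla\cdot(\e^{-2U}\nabla\Phi)=0$,
together with the equations \eqref{vac} for $\gamma$, in which each product
$U_aU_b$ is replaced by $U_aU_b-\e^{-2U}\Phi_a\Phi_b$. For constants $q,\mu>0$
put $\chi=q/R$ and $V(\chi)=\cos\chi+\mu\sin\chi$. The overcharged Curzon
solution is
\be
\e^{-U}=V\;,\qquad \Phi=\sqrt{1+\mu^2}\,\frac{\sin\chi}V\;,\qquad
\gamma=\frac{q^2\rho^2}{2R^4}\;.
\ee
The field equations follow from $\Delta\chi=0$, $V^2+V'^2=1+\mu^2$ and
$d\Phi/d\chi=\sqrt{1+\mu^2}/V^2$. The mass is $\mu q$ and the charge is
$q\sqrt{1+\mu^2}$. We take $\mu$ small and use only the region $\chi<\pi/2$,
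where the solution is regular.

The turning surfaces are the spheres $R=\text{const}$. On them $\beta=\theta$ is
the polar angle and $\gamma=\frac b2\sin^2\theta$, with $b=\chi^2$. The Gauss
curvature is a positive multiple of $1+b\cos^2\theta$. Since
$\rho\,\del_n\gamma=-b\sin^3\theta$, formula \eqref{axi} takes the form
\be
E\,\EBY=M_\Sigma+R\,F(b)\;,\qquad M_\Sigma=qV'/V\;,\qquad F(0)=0\;.
\ee
At fixed $\beta$, the derivative of
$\e^\gamma\sin\vartheta-\vartheta\cos\beta$ with respect to $\gamma$ is
$\e^\gamma\sin\vartheta=\sqrt{\e^{2\gamma}-\cos^2\beta}$. With $s=\sin\theta$
this gives
\be
F'(b)=\frac13+\frac18\int_0^\pi s^3\sqrt{1+\frac{\e^{bs^2}-1}{s^2}}\;d\theta\;.
\ee
Uniformly in $\theta$, the square root equals
\[
1+\frac b2+\left(\frac{s^2}4-\frac18\right)b^2
+\left(\frac{s^4}{12}-\frac{s^2}8+\frac1{16}\right)b^3+O(b^4)\;.
\]
The integrals of $s^3$, $s^5$ and $s^7$ are $\frac43$, $\frac{16}{15}$ and
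$\frac{32}{35}$, so
\be
F(b)=\frac b2+\frac{b^2}{24}+\frac{b^3}{240}+\frac{11\,b^4}{13440}+O(b^5)\;.
\ee

A particle falling from rest at infinity can only come to rest where $V=1$,
i.e.\ at $\tan(\chi/2)=\mu$. There $V'=-\mu$, and hence
\be
M_\Sigma=-R\,\chi\tan\frac\chi2
=-R\left(\frac b2+\frac{b^2}{24}+\frac{b^3}{240}
+\frac{17\,b^4}{40320}+O(b^5)\right)\;.
\ee
The first three orders cancel, and on this turnaround surface
\be
\EBY=R\left(\frac{b^4}{2520}+O(b^5)\right)\;,
\ee
which is positive for sufficiently small $\mu$. Since $V'<0$, the spheres just
inside it have $E>1$, and by continuity their BY energy is still positive. They
satisfy every hypothesis of \eqref{rep} except $P\ge0$. Thus the exact agreement
between the turnaround radius and the zero of the BY energy found in \cite{lsy}
does not extend to non-spherical electrovacuum fields.

\begin{thebibliography}{99}
\small

\bibitem{szab} L.B. Szabados, \textit{Quasi-local energy-momentum and angular
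momentum in general relativity}, Living Rev. Rel. 12 (2009) 4.

\bibitem{by} J.D. Brown, J.W. York, \textit{Quasilocal energy and conserved
charges derived from the gravitational action}, Phys. Rev. D47 (1993) 1407.

\bibitem{st} Y. Shi, L.-F. Tam, \textit{Positive mass theorem and the boundary
behaviors of compact manifolds with nonnegative scalar curvature}, J. Diff.
Geom. 62 (2002) 79.

\bibitem{lsy} A.P. Lundgren, B.S. Schmekel, J.W. York,
\textit{Self-renormalization of the classical quasilocal energy},
arXiv:gr-qc/0610088.

\bibitem{br} M. Blau, B. Rollier, \textit{Brown-York energy and radial
geodesics}, arXiv:0708.0321.

\bibitem{bf} S. Borghini, M. Fogagnolo, \textit{Comparison geometry for
substatic manifolds and a weighted isoperimetric inequality}, arXiv:2307.14618.

\bibitem{cwy} P.-N. Chen, M.-T. Wang, S.-T. Yau, \textit{The Minkowski formula
and the quasi-local mass}, arXiv:1804.08216.

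\bibitem{lm} S. Lu, P. Miao, \textit{Minimal hypersurfaces and boundary behavior
of compact manifolds with nonnegative scalar curvature}, arXiv:1703.08164.

\bibitem{chen} P.-N. Chen, \textit{A quasi-local Penrose inequality for the
quasi-local energy with static references}, arXiv:1810.10168.

\bibitem{hw} B. Harvie, Y.-K. Wang, \textit{A rigidity theorem for
asymptotically flat static manifolds and its applications}, arXiv:2305.08570.

\bibitem{herg} G. Herglotz, \textit{\"Uber die Starrheit der Eifl\"achen}, Abh.
Math. Sem. Univ. Hamburg 15 (1943) 127.

\bibitem{nir} L. Nirenberg, \textit{The Weyl and Minkowski problems in
differential geometry in the large}, Comm. Pure Appl. Math. 6 (1953) 337.

\bibitem{hopf} H. Hopf, \textit{Differential Geometry in the Large}, Lecture
Notes in Mathematics 1000, Springer (1983).

\bibitem{vek} I.N. Vekua, \textit{Generalized Analytic Functions}, Pergamon
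(1962).

\bibitem{he} S.W. Hawking, G.F.R. Ellis, \textit{The Large Scale Structure of
Space-Time}, Cambridge University Press (1973).

\bibitem{exact} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers, E. Herlt,
\textit{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge
University Press (2003).

\bibitem{brill} D.R. Brill, \textit{On the positive definite mass of the
Bondi-Weber-Wheeler time-symmetric gravitational waves}, Ann. Phys. 7 (1959)
466.

\bibitem{zv} D.M. Zipoy, J. Math. Phys. 7 (1966) 1137; B.H. Voorhees, Phys. Rev.
D2 (1970) 2119.

\end{thebibliography}

\end{document}
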